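\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\Rset{\mathbb R}
\def\Zset{\mathbb Z}
\def\Cset{\mathbb C}
\def\ind{\mathbf{1}}
\def\esp{\mathbb E}
\def\pr{\mathbb P}
\def\cov{\mathrm{cov}}
\def\re{\mathrm{Re}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\mcf{\mathcal{F}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Short Proof of the Asymptotics for Duration-Driven Long Range
Dependent Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the limit theorems of Hsieh, Hurvich and Soulier
(2007) for the Taqqu-Levy and Parke processes. The discrete Fourier
transforms (DFTs) are asymptotically stable at low frequencies and Gaussian
at high frequencies, and the sample autocovariances are asymptotically
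stable. By indexing shocks by their dates of birth, we treat the two
processes together, and a single lemma on characteristic functions gives
both DFT limits. The DFT theorems, and the autocovariance theorem for
Parke's process, are obtained with no additional assumption. For the
Taqqu-Levy process the original autocovariance statement lacks a centering
term. We give a counterexample and prove the corrected statement.
\end{abstract}

\section{Introduction}

In the renewal-reward process of Taqqu and Levy (1986) and in the error
duration model of Parke (1999), long memory arises because some shocks last
for a very long time. The first process holds each shock until the next one
arrives, and was applied to volatility by Liu (2000). The second receives a
shock at every date and adds up those that are still alive. Both can have the
autocovariances of a linear long memory series, so it matters whether the
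usual statistics behave as they do in the linear case.

Hsieh, Hurvich and Soulier (2007), henceforth HHS, answered this question for
the DFTs and the sample autocovariances. Their main results are a stable
limit for the DFT at low frequencies (Theorem 4.1), a Gaussian limit at high
frequencies (Theorem 4.2), and a stable limit for the sample autocovariances
(Theorem 5.1); we use the numbering of the arXiv version. They argue
separately for each model. For the Taqqu-Levy process they sum over regimes,
so that both the number of terms and their phases are random. Their proofs
use five lemmas, Burkholder's inequality, the martingale central limit
theorem, an expansion of the characteristic function of the durations, and a
Tauberian theorem for the spectral density. We know of no other proof.

We sum over dates instead. The number of terms and the phases are then
deterministic, and the Taqqu-Levy process becomes Parke's process with some
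shocks switched off. The switch at each date is determined by the past, and
by the renewal theorem distant switches are nearly uncorrelated. Its only
effect in the limit is therefore to divide the logarithm of the
characteristic function by the mean time between births
(Lemma~\ref{lem:switch}). At low frequencies it then remains to bound a first
moment. At high frequencies it remains to compute a variance, which turns out
to be given exactly by the spectral density. For the autocovariances, one
second moment bound removes all cross terms in both models.

Several ingredients come from earlier work. Deo, Hsieh, Hurvich and Soulier
(2006) present both models as shot noise processes. The Borel-Cantelli
treatment of edge effects, and the separation of squares from cross terms in
the autocovariances, are taken from HHS. Dividing by a product of conditional
characteristic functions is the device behind the principle of conditioning
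(Jakubowski 1986); we prove the easy case that we need. No result of HHS is
used.

One statement of HHS has to be changed. For the Taqqu-Levy process, the
squared reward in their Theorem 5.1 must be reduced by the autocovariance
being estimated; see Remark~\ref{rem:counter}. A recentering of the same kind
occurs for the empirical process in Roueff and Soulier (2015, Section 3.3).

The paper is organized as follows. Section 2 defines the models and puts them
in a common form. Section 3 states the results for the DFTs, and Section 4
those for the sample autocovariances. Section 5 has some concluding remarks.
The Appendix contains two lemmas and the proofs of the theorems.

\section{Formulation of the Models}

Throughout, $T$ is a positive integer-valued random variable such that
\begin{equation}\label{eq:tail}
\pr(T\geq n)=L(n)n^{-\alpha},\qquad 1<\alpha<2,
\end{equation}
with $L$ slowly varying at infinity. In particular $\esp[T^p]<\infty$ for
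$p<\alpha$. The variable $W$ is independent of $T$, with mean zero and
variance $\sigma^2\in(0,\infty)$.

\subsection{The Taqqu-Levy Model}
Assume that $\pr(T=1)>0$, and set $\mu=\esp[T]$. Take independent variables
$S_0$, $(T_l)_{l\geq1}$ and $(W_l)_{l\geq0}$, where the $T_l$ are copies of
$T$, the $W_l$ are copies of $W$, and $\pr(S_0=u)=\mu^{-1}\pr(T>u)$ for
$u\geq0$. With $S_l=S_{l-1}+T_l$ for $l\geq1$, the process is
\[
X_t=W_0\quad(0\leq t<S_0),\qquad X_t=W_l\quad(S_{l-1}\leq t<S_l,\ l\geq1).
\]
We say that shock $l\geq1$ is born at date $S_{l-1}$.

\subsection{The Parke Model}
Take independent copies $(T_l,W_l)_{l\in\Zset}$ of $(T,W)$, and let
\[
X_t=\sum_{l\leq t}W_l\,\ind_{\{t<l+T_l\}}.
\]
Since $\esp[T]<\infty$, the sum has finitely many nonzero terms almost
surely. Shock $l$ is born at date $l$, and we set $\mu=1$. In the notation of
HHS, $W_l=\epsilon_l$ and $T_l=n_l+1$. In both models, $\mu$ is the mean time
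between births.

\subsection{A Common Representation}
Attach to every date $s\in\Zset$ an independent copy $(\tau_s,\omega_s)$ of
$(T,W)$, and let $I_s=\{s,\dots,s+\tau_s-1\}$. For Parke's model these are
the pairs $(T_s,W_s)$, and we put $B_s=1$ for all $s$.

For the Taqqu-Levy model, take $S_0$ and $W_0$ independent of these pairs,
and define recursively
\[
(T_l,W_l)=(\tau_{S_{l-1}},\omega_{S_{l-1}}),\qquad S_l=S_{l-1}+T_l .
\]
Let $B_s=1$ if $s$ is one of $S_0,S_1,\dots$, and $B_s=0$ otherwise. Whether
$S_{l-1}=s$ depends only on $S_0$ and the $\tau_r$ with $r<s$. Each new pair
is therefore independent of $S_0$, $W_0$ and the pairs already used, and we
have constructed the process of Section 2.1.

In both models,
\begin{equation}\label{eq:rep}
X_t=X_t^0+\sum_{s=1}^nB_s\,\omega_s\,\ind_{\{t\in I_s\}},\qquad 1\leq t\leq n,
\end{equation}
where $X^0_t$ is the contribution of the shocks born before date $1$
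(including $W_0$). The $B_s$ are independent of the $\omega_s$. Moreover
$B_s$ is measurable with respect to the $\sigma$-field $\mcf_{s-1}$ generated
by the $(\tau_r,\omega_r)$, $r\leq s-1$, and by $S_0$ in the Taqqu-Levy case.
Finally,
\begin{equation}\label{eq:renewal}
\esp[B_s]=1/\mu,\qquad \cov(B_s,B_{s+h})=c_h\quad(s\geq1,\ h\geq0),
\qquad \lim_{h\to\infty}c_h=0 .
\end{equation}
This is trivial for Parke's model. For the Taqqu-Levy model, the law of $S_0$
makes the renewal sequence stationary, and $c_h=\mu^{-1}(u_h-\mu^{-1})$,
where $u_h$ is the probability of a renewal $h$ dates after a given one. As
$T$ is aperiodic, the renewal theorem gives $u_h\to1/\mu$ (Feller 1968,
Chapter XIII).

\subsection{Second Order Properties}
Both processes are stationary and centered. Their autocovariance $\gamma(h)$
equals $\sigma^2\pr(S_0\geq|h|)$ in the first model and
$\sigma^2\sum_{s\in\Zset}\pr(0,h\in I_s)$ in the second. In either case,
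\begin{equation}\label{eq:gamma}
\gamma(h)=\sigma^2\mu^{-1}\esp[(T-|h|)_+].
\end{equation}
Let $G_x(m)=\sum_{t=0}^{m-1}\rme^{\rmi tx}$. Since
$|G_x(m)|^2=\sum_h(m-|h|)_+\rme^{\rmi hx}$, Fubini's theorem shows that the
spectral density, which is continuous away from zero, is
\begin{equation}\label{eq:f}
f(x)=\frac{\sigma^2}{2\pi\mu}\,\esp[|G_x(T)|^2]
=\frac{\sigma^2}{2\pi\mu}\,\frac{\esp[\sin^2(Tx/2)]}{\sin^2(x/2)} .
\end{equation}

\section{Asymptotics for the DFTs}
For $1\leq j<n/2$, let $x_j=2\pi j/n$ and
$D_{n,j}=\sum_{t=1}^nX_t\rme^{\rmi tx_j}$.

\subsection{Low frequencies}
Let $a_n$ be any sequence with $n\pr(T>a_n)\to1$, for instance the sequence
$\ell(n)n^{1/\alpha}$ of HHS. It is regularly varying with index $1/\alpha$.
Define
\[
\kappa(u)=-|u|^\alpha\,\Gamma(1-\alpha)\cos(\pi\alpha/2)
\{1-\rmi\,\mathrm{sign}(u)\tan(\pi\alpha/2)\},\qquad
\Psi(u)=\esp[\kappa(uW)].
\]
Let $\Lambda_\alpha$ be the $\alpha$-stable L\'evy process with
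$\esp[\rme^{\rmi u\Lambda_\alpha(t)}]=\rme^{t\Psi(u)/\mu}$. This is the limit
process of HHS. For a continuous real function $g$,
\begin{equation}\label{eq:integral}
\esp\Big[\exp\Big\{\rmi\int_0^1g\,d\Lambda_\alpha\Big\}\Big]
=\exp\Big\{\mu^{-1}\int_0^1\Psi(g(t))\,dt\Big\}.
\end{equation}

\begin{theo}\label{theo:low}
Let $X$ be either process.

(i) For a fixed finite set $J$ of positive integers,
$(a_n^{-1}D_{n,j})_{j\in J}$ converges in law to
$\big(\int_0^1\rme^{2\pi\rmi jt}\,d\Lambda_\alpha(t)\big)_{j\in J}$.

(ii) If $j=j(n)=O(n^\rho)$ for some $\rho\in(0,1-1/\alpha)$, then
$a_n^{-1}D_{n,j}$ converges in law to
$\int_0^1\rme^{2\pi\rmi t}\,d\Lambda_\alpha(t)$.
\end{theo}

\subsection{High frequencies}
\begin{theo}\label{theo:high}
Let $X$ be either process, and let $j=j(n)$ satisfy $1\leq j<n/2$ and
\begin{equation}\label{eq:high}
n\,\esp[\sin^2(Tx_j/2)]\to\infty .
\end{equation}
Then the real and imaginary parts of $(2\pi nf(x_j))^{-1/2}D_{n,j}$ converge
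jointly in law to independent $N(0,1/2)$ variables. Condition \eqref{eq:high}
holds whenever $j/n\to0$ and $j\geq cn^\rho$ for some $c>0$ and
$\rho>1-1/\alpha$.
\end{theo}

\section{Asymptotics for the Sample ACF}
With $\bar X_n=n^{-1}\sum_{t=1}^nX_t$, the sample autocovariance at lag
$k\geq0$ is
\[
\hat\gamma_n(k)=n^{-1}\sum_{t=1}^{n-k}(X_t-\bar X_n)(X_{t+k}-\bar X_n).
\]
Put $\theta=0$ for Parke's process and $\theta=1$ for the Taqqu-Levy process.

\begin{theo}\label{theo:acf}
Assume that $\esp[|W|^q]<\infty$ for some $q>2\alpha$, and define
\[
\xi_l(k)=\{W_l^2-\theta\gamma(k)\}\{T_l-\esp[T]\}.
\]
There exists $b<1/\alpha$ such that, for each fixed $k\geq0$,
\begin{equation}\label{eq:expansion}
\hat\gamma_n(k)-\gamma(k)=\frac1n\sum_{l=1}^{[n/\mu]}\xi_l(k)+O_P(n^{b-1}).
\end{equation}
For a finite set $K$ of lags, the vector
$\big(na_n^{-1}\{\hat\gamma_n(k)-\gamma(k)\}\big)_{k\in K}$ converges in law
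to the $\alpha$-stable vector $(\zeta_k)_{k\in K}$ with
\begin{equation}\label{eq:zeta}
\esp\Big[\exp\Big\{\rmi\sum_{k\in K}u_k\zeta_k\Big\}\Big]
=\exp\{\mu^{-1}\esp[\kappa(V)]\},\qquad
V=\sum_{k\in K}u_k\{W^2-\theta\gamma(k)\}.
\end{equation}
\end{theo}

\begin{rem}
The remainder in \eqref{eq:expansion} is $o_P(h(n)n^{1/\alpha-1})$ for every
slowly varying $h$. For Parke's process the $\zeta_k$ are all equal, with
characteristic function $\exp\{\esp[|W|^{2\alpha}]\kappa(u)\}$. This is
Theorem 5.1 of HHS. For the Taqqu-Levy process, $V=0$ when
$\sum u_k=\sum u_k\gamma(k)=0$. The joint limit is thus concentrated on a
plane, and is degenerate for three or more lags.
\end{rem}

\begin{rem}\label{rem:counter}
HHS state the theorem with $\theta=0$ for the Taqqu-Levy process too. That
version is false. If $W=\pm1$ with equal probabilities, then $X_t^2=1$ and
$\hat\gamma_n(0)-\gamma(0)=-\bar X_n^2\leq0$, whereas the stated limit is
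nondegenerate and has mean zero. The term is lost where their Lemma A.1,
which concerns martingale differences, is applied to the uncentered variables
$W_l^2(T_l-k)_+$.
\end{rem}

\section{Concluding remarks}
\begin{enumerate}
\item HHS ask for a unified theory of duration-driven processes. The DFT
proofs below give one for the two models considered here. They use only that
the birth indicators are determined by the past and satisfy
\eqref{eq:renewal}, together with \eqref{eq:gamma} and the fact that $X^0_t$
eventually vanishes.
\item The high frequency proof of HHS uses a moment of $W$ of order greater
than two. Finite variance is enough below, and \eqref{eq:tail} enters that
proof only to check \eqref{eq:high}.
\end{enumerate}

\begin{center}
{\bf APPENDIX}
\end{center}
\appendix

\section{Lemmas}
Besides the renewal theorem, we quote two classical facts about i.i.d.\
variables.

\medskip\noindent
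(F1) {\em If $Z_1,Z_2,\dots$ are i.i.d.\ and centered, with
$\esp[|Z_1|^\nu]<\infty$ for some $\nu\in(1,2)$, then
$\max_{m\leq n}|Z_1+\dots+Z_m|=o(n^{1/\nu})$ almost surely.} This is the
Marcinkiewicz-Zygmund strong law (Kallenberg 2002, Theorem 4.23).

\medskip\noindent
(F2) {\em Let $V$ be independent of $T$, with a finite absolute moment of
some order greater than $\alpha$. If $c$ is a constant and $Z=V(T-c)$ is
centered, then $n\{\esp[\rme^{\rmi uZ/a_n}]-1\}\to\esp[\kappa(uV)]$, locally
uniformly in $u\in\Rset$.} Indeed, Breiman's (1965) lemma gives
$n\pr(\pm Z>a_ny)\to y^{-\alpha}\esp[V_\pm^\alpha]$ for $y>0$, and the
assertion is then the stable limit theorem for i.i.d.\ sums, written in terms
of characteristic functions (Feller 1971, Sections XVII.1 and XVII.5).

\medskip
The first lemma disposes of the two ends of the sample.

\begin{lem}\label{lem:edge}
Almost surely, $X^0_t=0$ for all large $t$. Moreover
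\[
R_n:=\sum_{s=1}^n(1+\omega_s^2)\,\tau_s\,\ind_{\{s+\tau_s>n\}}=O_P(1).
\]
Consequently, uniformly in $j$,
\begin{equation}\label{eq:dft}
D_{n,j}=\sum_{s=1}^nB_s\,\omega_s\,\rme^{\rmi sx_j}G_{x_j}(\tau_s)+O_P(1).
\end{equation}
\end{lem}
\begin{proof}
Since $\sum_{s\geq0}\pr(T\geq s)<\infty$, the Borel-Cantelli lemma shows that
only finitely many shocks born before date $1$ are alive at that date. This
proves the first claim. Reversing the order of the dates, $R_n$ has the law
of $\sum_{s=1}^n(1+\omega_s^2)\tau_s\ind_{\{\tau_s\geq s\}}$. By the same
lemma, this is a partial sum of a series with finitely many nonzero terms.
Finally, by \eqref{eq:rep}, the error in \eqref{eq:dft} is at most
$\sum_{t\geq1}|X_t^0|+R_n$.
\end{proof}

The second lemma describes the effect of the switches $B_s$.

\begin{lem}\label{lem:switch}
For $1\leq s\leq n$, let $Y_{n,s}$ be a real function of $(\tau_s,\omega_s)$,
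and let $\psi_{n,s}=\esp[\rme^{\rmi Y_{n,s}}]-1$. If $|\psi_{n,s}|\leq C/n$
for a constant $C$, and $\sum_{s=1}^n\psi_{n,s}\to\psi$, then
\[
\esp\Big[\exp\Big\{\rmi\sum_{s=1}^nB_sY_{n,s}\Big\}\Big]\to\rme^{\psi/\mu}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:renewal}, $\sum_sB_s\psi_{n,s}$ has mean tending to $\psi/\mu$
and variance at most $2C^2n^{-1}\sum_{h=0}^{n-1}|c_h|\to0$. Hence
\[
\Pi_n:=\prod_{s=1}^n(1+B_s\psi_{n,s})
=\exp\Big\{\sum_{s=1}^nB_s\psi_{n,s}+O(1/n)\Big\}\to\rme^{\psi/\mu}
\]
in probability. For large $n$, we also have
$|\Pi_n|\geq(1-C/n)^n\geq\rme^{-2C}$. Write
$U_n=\exp\{\rmi\sum_sB_sY_{n,s}\}$. Since
$\esp[\rme^{\rmi B_sY_{n,s}}\mid\mcf_{s-1}]=1+B_s\psi_{n,s}$, successive
conditioning gives $\esp[U_n/\Pi_n]=1$. By bounded convergence,
\[
\esp[U_n]-\rme^{\psi/\mu}=\esp\big[U_n(1-\rme^{\psi/\mu}/\Pi_n)\big]\to0 .
\qedhere
\]
\end{proof}

\section{Proof of the main results}

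\begin{proof}[Proof of Theorem~\ref{theo:low}]
Let $x=x_j$ with $j=O(n^\rho)$, $\rho<1-1/\alpha$; this covers both parts.
For $p\in(1,\alpha)$ we have $|\rme^{\rmi y}-1|\leq2|y|^{p-1}$, and so
$|G_x(T)-T|\leq2x^{p-1}T^p$. Replacing $G_x(\tau_s)$ by $\tau_s$ in
\eqref{eq:dft} thus causes an error whose mean absolute value is at most
\[
2nx^{p-1}\esp[|W|]\,\esp[T^p]=O(n^{1-(1-\rho)(p-1)}).
\]
Since $(1-\rho)(\alpha-1)>1-1/\alpha$, the exponent is less than $1/\alpha$
for $p$ close to $\alpha$. Therefore
\begin{equation}\label{eq:linear}
D_{n,j}=\sum_{s=1}^nB_s\tau_s\omega_s\,\rme^{\rmi sx_j}+o_P(a_n).
\end{equation}

We now use the Cram\'er-Wold device. Fix complex numbers $z_j$ and $z$. Let
$g(t)=\re\sum_{j\in J}z_j\rme^{2\pi\rmi jt}$ and $g_{n,s}=g(s/n)$ in case
(i). Let $g(t)=\re(z\rme^{2\pi\rmi t})$ and $g_{n,s}=g(js/n)$ in case (ii).
Take $Y_{n,s}=g_{n,s}\tau_s\omega_s/a_n$. The $g_{n,s}$ are bounded, so (F2)
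gives $n\psi_{n,s}=\Psi(g_{n,s})+o(1)$, uniformly in $s$. In both cases
$n^{-1}\sum_s\Psi(g_{n,s})$ is a Riemann sum for $\int_0^1\Psi(g(t))\,dt$
with mesh tending to zero. In case (ii), this is because the points $js/n$
modulo $1$ visit equally often each multiple of $\gcd(j,n)/n\leq j/n$.
Lemma~\ref{lem:switch} and \eqref{eq:integral} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:high}]
Write $x=x_j$ and $v_n^2=2\pi nf(x)=n\sigma^2\esp[|G_x(T)|^2]/\mu$. By
\eqref{eq:f} and \eqref{eq:high}, $\delta_n:=\{v_n\sin(x/2)\}^{-1}\to0$. In
particular $v_n\to\infty$, and the remainder in \eqref{eq:dft} can be
ignored. Fix $z\in\Cset$ and take
\[
Y_{n,s}=v_n^{-1}\omega_s\,\re\{z\rme^{\rmi sx}G_x(\tau_s)\}.
\]
These variables are centered and satisfy
$|Y_{n,s}|\leq|z\,\omega_sG_x(\tau_s)|/v_n\leq\delta_n|z\,\omega_s|$. Hence
$|\psi_{n,s}|\leq\esp[Y_{n,s}^2]/2\leq\mu|z|^2/(2n)$. Since
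$(\re\,w)^2=(|w|^2+\re\,w^2)/2$ and $\sum_{s=1}^n\rme^{2\rmi sx}=0$, we have
exactly
\[
\sum_{s=1}^n\esp[Y_{n,s}^2]=\mu|z|^2/2 .
\]
The bound $|\rme^{\rmi y}-1-\rmi y+y^2/2|\leq y^2(1\wedge|y|)$ and the
independence of $\tau_s$ and $\omega_s$ now yield
\[
\Big|\sum_{s=1}^n\psi_{n,s}+\frac{\mu|z|^2}4\Big|
\leq\frac{\mu|z|^2}{\sigma^2}\,\esp\big[W^2(1\wedge\delta_n|zW|)\big]\to0 .
\]
By Lemma~\ref{lem:switch},
$\esp[\exp\{\rmi\,\re(zD_{n,j}/v_n)\}]\to\rme^{-|z|^2/4}$, which is the
asserted Gaussian limit.

Suppose finally that $j/n\to0$ and $j\geq cn^\rho$ with $\rho>1-1/\alpha$.
Choose $\beta>\alpha$ with $\beta(1-\rho)<1$. By \eqref{eq:tail}, for small
$x$,
\[
\esp[\sin^2(Tx/2)]\geq\tfrac12\,\pr(\pi/2\leq Tx\leq3\pi/2)\geq x^\beta .
\]
As $nx_j^\beta\to\infty$, condition \eqref{eq:high} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:acf}]
Since $1<\alpha<2$ and $q>2\alpha$, we can fix $p$ and $\nu$ with
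\[
\max(\sqrt\alpha,\,2-1/\alpha)<p<\min(\alpha,\,3/2),\qquad
\alpha<\nu<\min(q/2,\,2).
\]
Then $b=\max(2-p,\,1/\nu,\,1/p^2)$ is less than $1/\alpha$. From
\eqref{eq:gamma} and $(T-h)_+\leq T^ph^{1-p}$ for $h\geq1$, we get
\begin{equation}\label{eq:sums}
\sum_{|h|<n}\gamma(h)=O(n^{2-p}),\qquad
n\sum_{|h|<n}\gamma(h)^2=O(n^{4-2p}).
\end{equation}

\noindent{\em Mean correction and cross terms.}
The mean correction changes $n\hat\gamma_n(k)$ by $-(n+k)\bar X_n^2+O_P(1)$.
This is $O_P(n^{2-p})$, because $n\esp[\bar X_n^2]\leq\sum_{|h|<n}\gamma(h)$.
By \eqref{eq:rep} and Lemma~\ref{lem:edge},
\[
\sum_{t=1}^{n-k}X_tX_{t+k}=\sum_{r,s=1}^nB_rB_s\omega_r\omega_sN_{r,s}+O_P(1),
\qquad N_{r,s}=\sum_{t=1}^{n-k}\ind_{\{t\in I_r,\ t+k\in I_s\}}.
\]
Let $Q_n$ be the sum of the terms with $r\neq s$. The products
$\omega_r\omega_s$, $r<s$, are orthogonal, and independent of the $B$'s and
the $N$'s. Also $I_r$ and $I_s$ are independent, and
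$\sigma^2\sum_{r\in\Zset}\pr(t,t'\in I_r)=\mu\gamma(t-t')$. Therefore
\begin{align*}
\esp[Q_n^2]\leq2\sigma^4\sum_{r\neq s}\esp[N_{r,s}^2]
&=2\sigma^4\sum_{t,t'=1}^{n-k}\sum_{r\neq s}
\pr(t,t'\in I_r)\,\pr(t+k,t'+k\in I_s)\\
&\leq2\mu^2\sum_{t,t'=1}^{n}\gamma(t-t')^2 ,
\end{align*}
and $Q_n=O_P(n^{2-p})$ by \eqref{eq:sums}.

\medskip\noindent{\em Squares.}
We have $N_{s,s}=(\tau_s-k)_+$ unless $s+\tau_s>n$, and both numbers always
lie in $[0,\tau_s]$. Replacing the first by the second costs at most $R_n$.
Let $M\leq n+1$ be the number of shocks $l\geq1$ born by date $n$. At most one
of them is born before date $1$, so that, in order of birth,
\begin{equation}\label{eq:squares}
n\hat\gamma_n(k)=\sum_{l=1}^MW_l^2(T_l-k)_++O_P(n^{2-p}).
\end{equation}

\noindent{\em Centering.}
Let $A_l=\theta T_l+1-\theta$ be the time from birth $l$ to the next birth.
Its mean is $\mu$, and
\begin{equation}\label{eq:clock}
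\sum_{l=1}^MA_l=n+O_P(1).
\end{equation}
Indeed, the sum equals $n$ in Parke's model. In the Taqqu-Levy model it equals
$S_M-S_0$, and $0<S_M-n\leq S_1+R_n$. Next,
\[
W_l^2(T_l-k)_+-\gamma(k)A_l=\xi_l(k)+\eta_l,\qquad
\eta_l=W_l^2\{\esp[T]-(T_l\wedge k)\}-\mu\gamma(k).
\]
The $\eta_l$ are i.i.d., centered by \eqref{eq:gamma}, and have a finite
moment of order $\nu$. By (F1), $\sum_{l\leq M}\eta_l=O_P(n^{1/\nu})$.
Subtracting $\gamma(k)$ times \eqref{eq:clock} from \eqref{eq:squares}, we
obtain
\[
n\{\hat\gamma_n(k)-\gamma(k)\}=\sum_{l=1}^M\xi_l(k)+O_P(n^b).
\]

\noindent{\em Number of terms.}
Let $m=[n/\mu]$. By \eqref{eq:clock} and (F1),
\begin{equation}\label{eq:count}
\mu M-n=-\sum_{l=1}^M(A_l-\mu)+O_P(1)=O_P(n^{1/p}).
\end{equation}
So, for a large constant $C$, we have $|M-m|\leq w:=Cn^{1/p}$ with
probability as close to one as we wish. The $\xi_l(k)$ are i.i.d.\ and
centered, with a finite moment of order $p$. Applying (F1) to the deterministic
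blocks of $[w]$ indices read forwards from $m+1$ and backwards from $m$, we
see that replacing $M$ by $m$ costs $O_P(w^{1/p})=O_P(n^{1/p^2})$. This proves
\eqref{eq:expansion}.

Finally, the variables $\sum_ku_k\xi_l(k)$ are i.i.d.\ copies of
$V(T-\esp[T])$, with $V$ as in \eqref{eq:zeta}. By (F2), the sum of $[n/\mu]$
of them, divided by $a_n$, has characteristic function at $1$ tending to
$\exp\{\mu^{-1}\esp[\kappa(V)]\}$.
\end{proof}

\begin{rem}
HHS reach their low frequency theorem through an approximation of $D_{n,j}$
by a sum of independent terms (their Proposition 4.1). We have not needed it,
but it follows quickly. Let $x=x_j$ with $j=O(n^\rho)$, $\rho<1-1/\alpha$. The
claim is that
\[
D_{n,j}=\sum_{l=1}^{m}T_lW_l\,\rme^{\rmi\mu lx}+o_P(a_n),\qquad m=[n/\mu].
\]
For Parke's process this is \eqref{eq:linear}; using $n_l$ in place of $T_l$
changes the sum by $O_P(\sqrt n)$. For the Taqqu-Levy process, we must compare
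the sum with $\sum_{l\leq M}T_lW_l\rme^{\rmi xS_{l-1}}$. Given $S_0$ and the
durations, the difference has second moment at most
\[
\sigma^2x^2\max_{l\leq m}|S_{l-1}-\mu l|^2\sum_{l\leq m}T_l^2
+\sigma^2\sum_{M\wedge m<l\leq M\vee m}T_l^2 .
\]
For any $p\in(1,\alpha)$, the maximum is $O_P(n^{2/p})$ by (F1), and
\eqref{eq:count} holds. Over a deterministic block of $w$ indices,
$\sum T_l^2\leq(\sum T_l^p)^{2/p}=O_P(w^{2/p})$. The difference is thus
$O_P(n^{\rho-1+2/p}+n^{1/p^2})$, which is $o_P(a_n)$ for $p$ close to
$\alpha$.
\end{rem}

\section*{References}
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

Breiman, L. (1965). On some limit theorems similar to the arc-sin law.
{\em Theory of Probability and its Applications} 10, 323--331.

Deo, R., Hsieh, M., Hurvich, C.M. and Soulier, P. (2006). Long memory in
nonlinear processes. In {\em Dependence in Probability and Statistics},
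Lecture Notes in Statistics 187. Springer. arXiv:0706.1836.

Feller, W. (1968). {\em An Introduction to Probability Theory and its
Applications}, Vol.~I, 3rd ed. Wiley.

Feller, W. (1971). {\em An Introduction to Probability Theory and its
Applications}, Vol.~II, 2nd ed. Wiley.

Hsieh, M., Hurvich, C.M. and Soulier, P. (2007). Asymptotics for
duration-driven long range dependent processes. {\em Journal of Econometrics}
141, 913--949. arXiv:0705.2701.

Jakubowski, A. (1986). Principle of conditioning in limit theorems for sums
of random variables. {\em Annals of Probability} 14, 902--915.

Kallenberg, O. (2002). {\em Foundations of Modern Probability}, 2nd ed.
Springer.

Liu, M. (2000). Modeling long memory in stock market volatility.
{\em Journal of Econometrics} 99, 139--171.

Parke, W.R. (1999). What is fractional integration? {\em Review of Economics
and Statistics} 81, 632--638.

Roueff, F. and Soulier, P. (2015). Convergence to stable laws in the space
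$D$. {\em Journal of Applied Probability} 52, 1--17. arXiv:1211.4817.

Taqqu, M.S. and Levy, J.B. (1986). Using renewal processes to generate
long-range dependence and high variability. In {\em Dependence in Probability
and Statistics}, 73--89. Birkh\"auser.

\endgroup

\end{document}
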